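\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\cN}{\mathcal N}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Every finite group admits a $p$-base of size two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $p$ a prime. We prove that $G$ has two elements which generate a $p$-group and whose common centralizer is $p$-nilpotent. The number two is best possible. For an affine group in characteristic $p$ whose point stabilizer has order prime to $p$, this is the theorem of Halasi and Podoski that a coprime linear group has a base of size two. Our result needs no assumption on the order or on the composition factors of $G$, and it confirms a conjecture of B.~Sambale.
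\end{abstract}

\section{Introduction}

Let $V$ be a finite vector space of characteristic $p$. A base for a linear group $L\le GL(V)$ is a set of vectors with trivial pointwise stabilizer, and $b(L)$ denotes the least size of a base. The group $L$ is coprime if $p\nmid |L|$. For coprime groups D.~Gluck and K.~Magaard \cite{GM} proved $b(L)\le 94$. The sharp bound $b(L)\le2$ was obtained by S.~Dolfi \cite{Do} and E.~P.~Vdovin \cite{Vd} in the solvable case, and by Z.~Halasi and K.~Podoski \cite{HP} in general. Halasi and A.~Mar\'oti \cite{HM} extended it to completely reducible $p$-solvable groups over fields with at least five elements, and proved $b(L)\le3$ for such groups over the smaller fields.

Since $b(GL(V))=\dim V$, results of this form always need a hypothesis on the group. B.~Sambale \cite{Sa} found a formulation which makes sense without one. A subset of a finite group $G$ is a \emph{$p$-base} if it generates a $p$-group and its centralizer in $G$ is $p$-nilpotent, that is, has a normal $p$-complement. If $L\le GL(V)$ is coprime, then the $p$-bases of $V\rtimes L$ are exactly the bases of $L$. So the theorem of Halasi and Podoski says that these particular groups have $p$-bases of size two.

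Sambale deduced from \cite{HM} that a $p$-solvable group has a $p$-base of size three, and of size two if $p\ge5$. He also found $p$-bases of size two in several families of groups, among them the symmetric, alternating and sporadic groups, and conjectured that they exist in every finite group. We prove this conjecture.

\begin{thm}\label{main}
Let $G$ be a finite group and $p$ a prime. Then $G$ has a $p$-base of size at most two. That is, there are $x,y\in G$ such that $\gen{x,y}$ is a $p$-group and $C_G(x)\cap C_G(y)$ is $p$-nilpotent.
\end{thm}

The bound is attained for every $p$, because the coprime groups $\FF_p^\times\wr C_2\le GL(2,p)$ for odd $p$, and $\Gamma L(1,8)\le GL(3,2)$, have no regular orbit on vectors. For $p=2,3$ the theorem improves the bound of \cite{Sa} already for solvable groups. It is the case $N=G$ of the following.

\begin{thm}\label{lift}
Let $N$ be a normal subgroup of a finite group $G$ and let $d\ge2$. If $a_1,\dots,a_d$ is a $p$-base of $G/N$, then there are preimages $x_i\in G$ of the $a_i$ which form a $p$-base of $G$.
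\end{thm}

In the language of coprime actions, one pair of elements serves as a base for many groups at once.

\begin{cor}\label{local}
Every finite group $G$ has elements $x,y$, generating a $p$-group, such that $C_L(x)\cap C_L(y)=C_L(P)$ for every $p$-subgroup $P$ containing $x,y$ and every $p'$-subgroup $L$ of $N_G(P)$.
\end{cor}

For linear groups we obtain a statement with no assumption of coprimality or complete reducibility.

\begin{cor}\label{affine}
Let $V$ be a finite vector space of characteristic $p$ and let $L$ be any subgroup of $GL(V)$. Then $V\rtimes L$ contains elements $x,y$ such that both $\gen{x,y}$ and $C_{V\rtimes L}(x)\cap C_{V\rtimes L}(y)$ are $p$-groups.
\end{cor}

If $L$ is coprime, then $x$ and $y$ are vectors and form a base for $L$. Thus Theorem \ref{main} contains the main theorem of \cite{HP}. That theorem is also an ingredient of the proof, as is the classification of finite simple groups. Sambale also asks whether $x$ and $y$ can be chosen to commute, and he defines bases for blocks and fusion systems. We make no claim about these variants.

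In Section 2 we give three criteria for lifting a $p$-base through a normal subgroup, and we reduce Theorem \ref{lift} to almost simple groups. Section 3 deals with alternating and sporadic groups. Sections 4 and 5 deal with groups of Lie type in characteristic $p$ and in other characteristics, respectively. The proofs of the results above are completed in Section 6.

\section{Lifting $p$-bases}

Throughout, $\Gamma$ is the free pro-$p$ group on $\gamma_1,\dots,\gamma_d$, where $d\ge2$, and homomorphisms and cocycles are continuous. A homomorphism $\rho$ from $\Gamma$ to a finite group is the same as a $d$-tuple generating a $p$-group. We write $C_H(\rho)$ for the centralizer in $H$ of its image. We use two results of Halasi and Podoski.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 2.4]{HP}}]\label{HP}
Let $L$ be a finite $p'$-group.
\begin{enumerate}
\item If $L$ acts linearly on a finite $\FF_p$-space $W$, then $C_L(v)\cap C_L(w)=C_L(W)$ for some $v,w\in W$.
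\item If $L$ acts on a finite set, then the set can be coloured with $p$ colours so that every element of $L$ preserving the colours acts trivially.
\end{enumerate}
\end{thm}

The centralizer of a transitive $p$-group of permutations is a $p$-group. Hence:
\begin{itemize}
\item[$(\dagger)$] a permutation of order prime to $p$ which centralizes a $p$-group and stabilizes one of its orbits fixes that orbit pointwise.
\end{itemize}

\begin{defin}\label{ample}
Let $G$ be a finite group with a normal subgroup $N$ such that $G/N=R\times K$, where $R$ is a $p$-group and $K$ is a $p'$-group. Let $H$ be the preimage of $K$, and fix a surjection $\Gamma\to R$. A \emph{lift} is a homomorphism $\rho:\Gamma\to G$ inducing this surjection. It is \emph{good} if $C_H(\rho)$ is $p$-nilpotent. The group $H$ acts on the lifts by conjugation. We call $(G,N)$ \emph{ample} if $H$ has at least $p$ orbits of good lifts.
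\end{defin}

By Gasch\"utz's lemma \cite[Proposition 2.5.4]{RZ}, two surjections $\Gamma\to R$ differ by an automorphism of $\Gamma$. So, for fixed $d$, we may choose the generating $d$-tuple $a_1,\dots,a_d$ of $R$ as we please. For example, $a_2$ may be any element outside the Frattini subgroup of $R$. Also, if $R/R_0$ is cyclic, we may take $a_2\in R_0$.

A pair $x,y\in G$ is \emph{admissible} if it generates a $p$-group and $xN,yN$ are the first two terms of a generating $d$-tuple of $R$. Since a Sylow $p$-subgroup of $G$ maps onto $R$, an admissible pair extends to a lift. For such a pair put
\[
D_1=\gen{x^iyx^{-i}\mid i\in\ZZ},\qquad D_2=\gen{x,y}'.
\]

\begin{lem}\label{control}
Let a $p$-group $Q$ act on a finite group $M$ with abelian Sylow $p$-subgroups. Then $C_M(Q)$ is transitive on the $Q$-invariant Sylow $p$-subgroups $U$ of $M$, and $C_U(Q)$ is a Sylow $p$-subgroup of $C_M(Q)$.
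\end{lem}

\begin{proof}
Let $X=M\rtimes Q$. The abelian group $U$ is strongly closed in the Sylow subgroup $UQ$. By Glauberman's theorem (see \cite[Corollary I.4.7]{AKO}), every $g\in X$ with $gQg^{-1}\le UQ$ therefore lies in $N_X(U)C_X(Q)$. If $U_1$ is another $Q$-invariant Sylow $p$-subgroup of $M$, apply this to an element conjugating $U_1Q$ to $UQ$. It follows that $C_X(Q)$ is transitive on the $Q$-invariant Sylow $p$-subgroups. Their number is prime to $p$, and $C_M(Q)$ is normal of $p$-power index in $C_X(Q)$. So $C_M(Q)$ is transitive too. The stabilizer of $U$ in $C_M(Q)$ has index prime to $p$, which gives the last assertion.
\end{proof}

The idea of the next theorem is to vary a lift while keeping it fixed on a normal subgroup of $\Gamma$ with quotient $\ZZ_p$ or $\ZZ_p^2$.

\begin{thm}\label{crit}
In the situation of Definition \ref{ample}, let $p$ divide $|N|$ and let $x,y$ be admissible. Then $(G,N)$ is ample if there is a subgroup $D$ satisfying one of the following.
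\begin{itemize}
\item[(a)] $D\le D_1$, and $C_H(D)$ is $p$-nilpotent.
\item[(b)] $D\le D_1$, $D\cap N\ne1$, and $C_H(D)$ has an abelian Sylow $p$-subgroup whose normalizer in $C_H(D)$ induces an abelian group on it.
\item[(c)] $D\le D_2$, and $C_N(D)$ has abelian Sylow $p$-subgroups.
\end{itemize}
In particular, $(G,N)$ is ample if the Sylow $p$-subgroups of $N$ are abelian and non-trivial.
\end{thm}

\begin{proof}
Extend $x,y$ to a lift $\rho$, with image $Q$. Put $j=1$ in cases (a) and (b), and $j=2$ in case (c). Let $\Gamma_0$ be the kernel of the map $\Gamma\to\ZZ_p^j$ sending $\gamma_1,\dots,\gamma_j$ to a basis and the other generators to $0$. Then $D\le\rho(\Gamma_0)$. The conditions imposed on the centralizer pass to subgroups; for (b) this follows from Burnside's fusion lemma. So we may assume $D=\rho(\Gamma_0)$.

Let $M=C_H(D)$ and let $U$ be a $Q$-invariant Sylow $p$-subgroup of $M$. Then $U\le N$, and $U\ne1$ because $p$ divides $|C_N(Q)|$. Now $\Gamma/\Gamma_0=\ZZ_p^j$ acts on $U$, and each cocycle $f\in Z^1(\ZZ_p^j,U)$ gives a lift $\rho_f(\gamma)=f(\gamma)\rho(\gamma)$. These lifts agree on $\Gamma_0$. Hence an element of $H$ which conjugates one of them to another, or to itself, lies in $M$.

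In case (a) every $\rho_f$ is good, and $f(\gamma_1)$ is an arbitrary element of $U$. The group $M$ has a $Q$-invariant normal subgroup $M_1$ of index $p$. The coset $f(\gamma_1)M_1$ is unchanged when $\rho_f$ is conjugated by an element of $M$. This gives $p$ orbits.

In the other two cases $U$ is abelian. Let
\[
L=\{h\in N_M(U)\mid [h,Q]\le U\}=U\rtimes L_0,
\]
where $L_0$ is a $p'$-group. If $\rho_f$ and $\rho_{f'}$ are conjugate under $M$, then by Lemma \ref{control}, applied to the image of $\rho_{f'}$, they are conjugate under $N_M(U)$, hence under $L$. The $U$-orbits of the lifts $\rho_f$ form the group $X=H^1(\ZZ_p^j,U)$, and $L_0$ acts on it by affine maps. This action has a fixed point by coprimality, so it is equivalent to the natural linear action.

We claim that $\rho_f$ is good if the stabilizer in $L_0$ of its class centralizes $U$. Let $Q_f$ be the image of $\rho_f$ and $C=C_M(Q_f)$. By Lemma \ref{control}, $U_0=C_U(Q_f)$ is a Sylow $p$-subgroup of $C$. Let $h\in N_C(U_0)$. The same lemma, applied to $Q_fU_0$, gives $c\in C_M(Q_fU_0)$ such that $ch$ normalizes $U$. Then $ch\in L$ fixes the class of $\rho_f$, so it centralizes $U$. Thus $h$ centralizes $U_0$, and the claim follows from Burnside's normal complement theorem.

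Let $W$ be the direct sum of the distinct $L_0$-composition factors of $U$, so that $C_{L_0}(W)=C_{L_0}(U)$. The actions of $L_0$ and $Q$ on $U$ commute, so $Q$ preserves each isotypic component. Hence every summand of $W$ is a composition factor of both $C_U(Q)$ and $U/[U,Q]$. For $j=1$ we have $X=U/[U,Q]$. For $j=2$ the cohomology is computed by the Koszul complex $U\to U^2\to U$, so $X$ has the same composition factors, with multiplicities, as $C_U(Q)\oplus U/[U,Q]$.

If $X_1$ is a submodule of $X$, then each coset of $X_1$ contains a point fixed by the stabilizer of that coset. So $X$ and $X_1\times X/X_1$ are isomorphic $L_0$-sets (compare \cite[Lemma 2.6.2]{HT}). It follows that $X$ contains a copy of the $L_0$-set $W^j$.

In case (c) take $v,w$ as in Theorem \ref{HP}(1), with $v\neq0$. The points $(v,w+iv)$, $i\in\FF_p$, have stabilizer $C_{L_0}(W)$. They lie in different orbits, since an element moving one of them to another would have order divisible by $p$.

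In case (b) the group $Z(D)\cap N$ is a non-trivial central $p$-subgroup of $M$. So $W$ has a trivial summand $\FF_p$. Fix a non-zero component in every other summand and let the component in $\FF_p$ vary. As $L_0$ acts as an abelian group, we again obtain $p$ points in different orbits, each with stabilizer $C_{L_0}(W)$.
\end{proof}

We can now reduce to almost simple groups. The $p$ orbits in Definition \ref{ample} serve as colours, much as in the treatment of imprimitive groups in \cite{HP}.

\begin{thm}\label{reduce}
Suppose that $(G,T)$ is ample whenever $T$ is a non-abelian simple group of order divisible by $p$, $T\le G\le\aut(T)$, and $G/T$ and $d$ are as in Definition \ref{ample}. Then Theorem \ref{lift} holds.
\end{thm}

\begin{proof}
By lifting along a chief series we may assume that $N$ is a minimal normal subgroup. Let $R=\gen{a_1,\dots,a_d}$, let $K$ be the normal $p$-complement of $C_{G/N}(R)$, and let $H$ be its preimage. For any lift $\rho$, the group $C_H(\rho)$ is normal of $p$-power index in $C_G(\rho)$. So we may replace $G$ by the preimage of $R\times K$, and we need one good lift. If $N$ is a $p'$-group, every lift is good. If $N$ is an abelian $p$-group, Theorem \ref{crit} applies. It remains to consider $N=T_1\times\dots\times T_k$, with the $T_i$ non-abelian simple of order divisible by $p$.

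The groups $\Gamma$ and $K$ permute the factors, and their actions commute. The stabilizer $\Gamma_i$ of $T_i$ is open in $\Gamma$, so it is a free pro-$p$ group of finite rank at least two. Let $G_i$ and $H_i$ be the subgroups of $\aut(T_i)$ induced by $N_G(T_i)$ and $N_H(T_i)$. Then $G_i,T_i,H_i,\Gamma_i$ are as in Definition \ref{ample}. We call the corresponding lifts $\Gamma_i\to G_i$ \emph{local lifts} at $i$. Every lift $\rho$ induces local lifts $\rho_i$.

Suppose that for each $\Gamma$-orbit $O$ we are given a point $i=i(O)\in O$ and a local lift $\psi_O$ at $i$. Then there is a lift $\rho$ such that each $\rho_{i(O)}$ is $T_{i(O)}$-conjugate to $\psi_O$. To see this, take a lift $\sigma$ with image in a Sylow $p$-subgroup $P$ of $G$, and put $P_i=P\cap T_i$. By Sylow's theorem we may assume $\psi_O=f_O\sigma_i$ with $f_O\in Z^1(\Gamma_i,P_i)$. Let $t$ run over a left transversal of $\Gamma_i$ containing $1$, and for $\gamma\in\Gamma$ let $t'$ be the representative of $\gamma^{-1}t\Gamma_i$. As in Shapiro's lemma,
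\[
f(\gamma)=\prod_O\prod_t\sigma(t)\,f_O(t^{-1}\gamma t')\,\sigma(t)^{-1}
\]
is a cocycle with values in $P\cap N$, and $\rho=f\sigma$ is as required.

By Theorem \ref{HP}(2), there is a colouring $c$ of the $\Gamma$-orbits by $1,\dots,p$ such that an element of $K$ preserving $c$ stabilizes every $\Gamma$-orbit. For each $G$-orbit of factors, choose a point $i$ in it and good local lifts $\psi_1,\dots,\psi_p$ at $i$ lying in different $H_i$-orbits. For each $\Gamma$-orbit $O$ inside this $G$-orbit, choose $h_O\in H$ which moves $i$ into $O$. Put $i(O)=h_O(i)$, so that $\Gamma_{i(O)}=\Gamma_i$, and let $\psi_O$ be the conjugate of $\psi_{c(O)}$ by $h_O$. Let $\rho$ be the resulting lift.

Suppose that $h\in C_H(\rho)$ moves $O$ to $O'$. By $(\dagger)$, the element $h_{O'}^{-1}hh_O$ fixes $i$. Hence $\psi_{c(O)}$ and $\psi_{c(O')}$ are $H_i$-conjugate, and $c(O)=c(O')$. Therefore $h$ stabilizes every $\Gamma$-orbit, and by $(\dagger)$ it normalizes every $T_i$. So $C_H(\rho)$ maps to the $p$-nilpotent group $\prod_O C_{H_{i(O)}}(\rho_{i(O)})$. The kernel of this map centralizes each $T_{i(O)}$ and the image of $\rho$, so it lies in the $p'$-group $C_H(N)$. Thus $\rho$ is good.
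\end{proof}

\section{Alternating and sporadic groups}

In Sections 3--5, $T$ is a non-abelian simple group of order divisible by $p$, $T\le G\le\aut(T)$, and $R,K,H,d$ are as in Definition \ref{ample} with $N=T$. Our aim is to show that $(G,T)$ is ample. We may conjugate $G$ in $\aut(T)$. By Theorem \ref{crit}, we may assume that the Sylow $p$-subgroups of $T$ are non-abelian.

Permutations whose cycle type comes from a $p$-adic expansion were used for symmetric groups in \cite{Sa}. We need them in the following form.

\begin{lem}\label{blocks}
Let $p$ be odd. There are a $p$-element $w\in S_k$ and a vector $v\in\FF_p^k$ with the following property. On the $\gen w$-submodule $D$ generated by $(w-1)v$, no $p$ of the $k$ coordinate functions have the same kernel.
\end{lem}

\begin{proof}
Write $k=\sum k_jp^j$ with $0\le k_j<p$, and let $w$ have $k_j$ cycles of length $p^j$. Let $v$ have one entry $1$ in each non-trivial cycle, and zeros elsewhere. The coordinates at the $k_0$ fixed points are zero on $D$. On a non-trivial cycle, $D$ projects onto the space of all vectors with sum zero. Since the cycle has length at least three, its coordinates have distinct kernels, all different from $D$. These kernels form a $\gen w$-orbit whose size is the length of the cycle. So coordinates with a common kernel lie in different cycles of the same length.
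\end{proof}

\begin{thm}\label{alt}
If $T=A_n$ with $n\ne6$, then $(G,T)$ is ample.
\end{thm}

\begin{proof}
Let $p$ be odd, so that $R=1$. Take $k=\lfloor n/p\rfloor$ disjoint $p$-cycles $t_i$ and identify $E=\gen{t_1,\dots,t_k}$ with $\FF_p^k$. In the notation of Lemma \ref{blocks}, let $x$ be a $p$-element permuting the $t_i$ as $w$ does, and let $y=v$. Then $D_2=D$. A $p$-element which normalizes $E$ and centralizes $D$ permutes the groups $\gen{t_i}$. By the lemma it normalizes each of them, so it lies in $E$. Hence $E$ is a Sylow $p$-subgroup of $C_T(D)$, and Theorem \ref{crit}(c) applies.

Let $p=2$. Take a permutation whose cycle lengths are the distinct powers of two in the binary expansion of $n$. If it is odd, split its shortest non-trivial cycle into two halves. The result $y\in T$ has at most three fixed points and at most two cycles of any other length, so $C_{S_n}(y)$ is $2$-nilpotent. As $R$ is cyclic, a Sylow $2$-subgroup containing $y$ provides an admissible pair $x,y$. Now Theorem \ref{crit}(a) applies with $D=\gen y$.
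\end{proof}

\begin{lem}\label{maximal}
If $R=1$ and $G$ has a $p$-base of size at most two, then $(G,T)$ is ample.
\end{lem}

\begin{proof}
Choose a $p$-base $x,y$ with $Q=\gen{x,y}$ as large as possible. Then $Q\ne1$. If $Q$ is cyclic, we may assume $Q=\gen x$, and the pairs $(x,x^i)$, $0\le i<p$, are pairwise non-conjugate $p$-bases.

Otherwise consider the $p$-bases $(x,yx^i)$, $0\le i<p$. Suppose that two of them are conjugate. Then some $p$-element $g\in N_G(Q)$ acts on the Frattini quotient of $Q$ as a non-trivial transvection fixing the image of $x$. The $p$-group $\gen{g,y}$ contains $Q$, and $g\notin Q$. So $g,y$ is a $p$-base generating a larger group, a contradiction.

In both cases we complete the pairs to $d$-tuples by identity elements.
\end{proof}

\begin{thm}\label{spor}
If $T$ is sporadic or the Tits group ${}^2F_4(2)'$, then $(G,T)$ is ample.
\end{thm}

\begin{proof}
Here $|\out(T)|\le2$. Sambale \cite{Sa} proved, partly by computer, that a sporadic group and its automorphism group have $p$-bases of size two for every $p$. With Lemma \ref{maximal}, this settles the sporadic groups when $R=1$. For the Tits group and odd $p$, the only non-abelian Sylow subgroup has order $27$. A generating pair of it is a $3$-base, so Lemma \ref{maximal} applies again.

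In the remaining cases $p=2$, $H=T$, and $T$ has an outer automorphism. By \cite{Atlas}, $T$ has an element $y$ whose centralizer in $T$ is a $2$-group. We can take $y$ of order $8$ in $M_{12}$, $M_{22}$, $J_2$, $J_3$, $HS$, $McL$, $He$, $Suz$ and $HN$, and of order $16$ in $O'N$, $Fi_{22}$, $Fi_{24}'$ and ${}^2F_4(2)'$. Apply Theorem \ref{crit}(a) with $D=\gen y$.
\end{proof}

\section{Groups of Lie type in characteristic $p$}

The remaining simple groups, including $A_6=PSL_2(9)$, have the form $T=O^{r'}(\bG^F)$. Here $\bG$ is a simple algebraic group of adjoint type in characteristic $r$, and $F$ is a Steinberg endomorphism. We use the following facts from \cite[Section 2.5]{GLS}.

Every automorphism of $T$ extends to a bijective endomorphism of $\bG$ commuting with $F$. We have $\aut(T)=\bG^F\rtimes\Sigma$, where $\Sigma$ is generated by the standard field and graph automorphisms. The group $\Delta=\bG^F/T$ of outer diagonal automorphisms has order prime to $r$. The group $\Sigma$ is cyclic unless $T$ is untwisted of type $A_n$ $(n\ge2)$, $D_n$ or $E_6$. In those cases it is the direct product of the cyclic group of field automorphisms and the symmetry group of the diagram.

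\begin{thm}\label{defining}
If $r=p$, then $(G,T)$ is ample.
\end{thm}

\begin{proof}
We may assume $R\le\Sigma$. Then $R=\gen{a_1}\times\gen{a_2}$, where either $a_2=1$, or $T$ is untwisted and $a_2$ is a field automorphism. Let $m$ be the order of $a_2$.

Let $U$ be the standard Sylow $p$-subgroup of $T$. Let $V$ be its quotient by the subgroup of elements whose coordinates at all simple roots are zero. These coordinates identify $V$ with the additive group of a direct product of finite fields, one for each $F$-orbit of simple roots. The group $N_{\aut(T)}(U)/U$ acts faithfully on $V$ by maps $v\mapsto cv^\sigma$, with $c$ a unit and $\sigma$ a ring automorphism. The elements of $\Sigma$ act by ring automorphisms.

Since the trace map of a finite field extension is onto, there is $y\in Ua_2$ such that $y^m\in U$ has image $1$ in the ring $V$. Then $y^m$ is regular unipotent, so it lies in a unique Borel subgroup. Hence $C_H(y)$ normalizes $U$. Consider the lifts
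\[
\rho_u=(ua_1,y,1,\dots,1),\qquad u\in U.
\]
An element of $H$ conjugating one of them to another, or to itself, lies in
\[
M=\{h\in C_H(y)\mid [h,a_1]\in U\}=C_U(y)\rtimes L,
\]
where $L$ is a $p'$-group. The group $L$ acts faithfully on $V$ and commutes with $R$ there. It fixes $1\in V$, so it acts by ring automorphisms.

By the normal basis theorem, $V$ has an $\FF_p$-basis permuted by all ring automorphisms. So $\bar V=V/[V,R]$ is the permutation module of $L$ on the $R$-orbits of this basis. It is faithful by $(\dagger)$, and $L$ has a regular orbit on it by Theorem \ref{HP}(2). Adding multiples of the all-one vector gives $p$ different regular orbits.

Sending $\rho_u$ to the image of $u$ in $\bar V$ turns conjugation by $M$ into an affine action on $\bar V$, in which $C_U(y)$ acts trivially. This action has a fixed point, so it is equivalent to the linear one. The $p$ regular orbits of $L$ thus give $p$ lifts which are pairwise non-conjugate under $H$ and whose centralizers in $H$ lie in $C_U(y)$.
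\end{proof}

\section{Groups of Lie type in other characteristics}

In this section $r\ne p$, and $T$ is defined over $\FF_q$. We write $PSL_n^\ve(q)$ for the linear or unitary group according as $\ve=1$ or $-1$. We start with the case in which the natural module is sufficient.

\begin{thm}\label{classical}
Let $p$ be odd and $T$ classical. Assume that $p\nmid|\Delta|$ and that no element of $R$ involves a triality automorphism. Then $(G,T)$ is ample.
\end{thm}

\begin{proof}
We may assume $R=\gen\phi$ for a field automorphism $\phi$ of $p$-power order $m$. Write $q=q_0^m$, so that $q\equiv q_0\pmod p$. Let $V$ be the natural module and $I(V)$ its isometry group; in the linear case the form is zero. As $m$ is odd, $V$ is obtained by extending scalars from a space of the same type for $q_0$.

By the description of Sylow subgroups in \cite{We}, there is a decomposition
\[
V=V_0\perp V_1\perp\dots\perp V_k,
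\]
defined over the smaller field, with the following properties. The group $I(V_0)$ is a $p'$-group. The spaces $V_1,\dots,V_k$ are isometric. Each $I(V_i)$ with $i\geq 1$ has a cyclic Sylow $p$-subgroup $A_i$, containing an element $t_i$ of order $p$ which is fixed by $\phi$ and fixes no non-zero vector of $V_i$.

Put $A=A_1\times\dots\times A_k$ and identify $\gen{t_1,\dots,t_k}$ with $\FF_p^k$. Let $w,v,D$ be as in Lemma \ref{blocks}. Realize $w$ by an isometry of $p$-power order which commutes with $\phi$ and permutes the $V_i$ and the $t_i$. Let $x,y$ be the images of $\phi w$ and $v$ in $\aut(T)$. This pair is admissible, and $D_2$ is the image of $D$.

A $p$-element of $I(V)$ which normalizes $A$ and centralizes $D$ permutes $V_1,\dots,V_k$. By Lemma \ref{blocks} it stabilizes each of them, so it lies in $A$. Thus $A$ is a Sylow $p$-subgroup of $C_{I(V)}(D)$. Since $p\nmid|\Delta|$, the derived group of $I(V)$ contains no scalar of order $p$. So an isometry centralizing $D$ modulo scalars centralizes $D$. Hence $C_T(D_2)$ has abelian Sylow $p$-subgroups, and Theorem \ref{crit}(c) applies.
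\end{proof}

\subsection{Choosing the pair in the normalizer of a torus}

Here $T$ is not a Suzuki or Ree group, and it is not of type $G_2$ if $p=2$. We assume that $q\equiv\ve\pmod{p^*}$ with $\ve=\pm1$, where $p^*=p$ for odd $p$ and $2^*=4$. For background on tori see \cite[Chapter 25]{MT}.

Let $\Phi$ be the root system and $W$ the Weyl group. There is an $F$-stable maximal torus $\bS$ such that $F$ acts on its cocharacter lattice $Y$ as $\ve q\tau$, with $\tau$ a diagram automorphism. It is maximally split for $\ve=1$, and twisted by the longest element of $W$ for $\ve=-1$. Such tori form a single $T$-class, which is invariant under $\aut(T)$. So the stabilizer $\cN$ of $\bS$ in $\aut(T)$ satisfies $\aut(T)=T\cN$. Moreover $\bG^F=T\bS^F$, and $\cN\cap T$ induces $W^F=C_W(\tau)$ on $Y$.

Let $Y_0\le Y$ be the coroot lattice, and put
\[
\hat A=O_p(\bS^F),\qquad A=\hat A\cap T,\qquad
B=\gen{\eta(\zeta)\mid \eta\in Y_0^\tau,\ \zeta^{p^*}=1}.
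\]
The elements of $B$ come from $F$-fixed points of the simply connected group, so $B\le A$. We say that a root \emph{vanishes} on a subset of $\bS$ if it is identically $1$ there. If no root vanishes on $D\le\bS$, then $C_\bG(D)^\circ=\bS$.

Apart from the exceptional graph automorphisms, which do not occur in $R$ under our assumptions, an element of $\cN$ acts on $Y$ as $r^i\theta$. Here $\theta\in\aut(\Phi)$ commutes with $\tau$. This action is determined up to powers of $F$, and its kernel is $\bS^F$.

Call a $p$-element $w\in\aut(\Phi)$ \emph{available} for $a\in R$ if $a$ has a representative in $\cN$ which acts on $Y$ as a scalar multiple of $w$. Passing to its $p$-part, we may take this representative to be a $p$-element. We have $C_{\aut(\Phi)}(\tau)=\gen{W^F,\tau,-1}$ unless $\tau=1$ and $\Phi=D_n$ with $n$ even. So, outside that case, every $p$-element of $W^F$ is available. In that case the $p$-elements of $W\gamma$ are available, where $\gamma$ is the diagram automorphism involved in $a$.

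\begin{lem}\label{pair}
There are a generating $d$-tuple $a_1,\dots,a_d$ of $R$ and an element $c_0\in\hat A$ with the following property. For every $c\in c_0B$ and every $w$ available for $a_1$, there is an admissible pair such that $D_1$ contains
\[
D(w,c)=\gen{w^i(c)\mid i\in\ZZ}.
\]
If $R$ is cyclic, or if $\Phi=D_4$ and $p=3$, we may take $c_0=1$.
\end{lem}

\begin{proof}
Suppose first that the image of $R$ in $\Sigma$ is cyclic. Take $a_2\in\Delta$, with $a_2=1$ if $R$ is cyclic. Let $c_0\in\hat A$ represent $a_2$, and put $y=c$.

Otherwise $T$ is untwisted, and either $p=2$, or $p=3$ and $\Phi=D_4$. The image of $R$ is generated by a graph automorphism of order $p$ and a field automorphism of order $m>1$. Write $q=q_0^m$. If $p=2$, then $q$ is a square, so $\ve=1$. In both cases $\tau=1$. Choose $\lambda=\pm q_0$ with $\lambda\equiv1\pmod{p^*}$, so that $\lambda^m=\ve q$.

Either $-1\in W$, or $-1$ lies in the coset of the graph automorphism. Hence some $a_2\in R$ outside the Frattini subgroup is represented by a $p$-element $y_0\in\cN$ acting on $Y$ as $\lambda$. Put $c_0=y_0^m\in\hat A$. For $v\in A$ we have
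\[
(vy_0)^m=v^{1+\lambda+\dots+\lambda^{m-1}}c_0 .
\]
The exponent has $p$-part $m$, and $mp^*$ divides $\ve q-1$. So these powers fill the coset $c_0A^m$, which contains $c_0B$. Choose $y\in Ay_0$ with $y^m=c$. If $p=3$, then $A=\hat A$ is homocyclic of exponent $m(\lambda-1)_3$. In this case $c_0\in C_A(y_0)=A^m$, so we may replace $c_0$ by $1$.

It remains to choose $x$. Let $x'\in\cN$ be a $p$-element representing $a_1$ and acting as a scalar multiple of $w$. The images of $x'$ and $y$ commute in $\cN/\bS^F$, and they generate a $p$-group in $\out(T)$. Hence $x'$ and $y$ generate a $p$-group modulo $S_0=\bS^F\cap T$. Take $x\in x'S_0$ in a Sylow $p$-subgroup of $\gen{x',y}S_0$ containing $y$. Then $c\in\gen y$. Scalars preserve every subgroup of $\hat A$, so $D(w,c)\le D_1$.
\end{proof}

\subsection{The remaining cases for odd $p$}

\begin{lem}\label{sylow}
Suppose that no root vanishes on $A$, and that no element of order $p$ in $W^F$ centralizes $D\le A$. Then $A$ is a Sylow $p$-subgroup of $C_H(D)$. If moreover $D$ contains a subgroup of index at most $p$ in $\Omega_1(A)$, then the normalizer of $A$ in $C_H(D)$ induces a cyclic group on $A$.
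\end{lem}

\begin{proof}
A $p$-element of $C_H(D)$ normalizing $A$ lies in $T$ and normalizes $\bS=C_\bG(A)^\circ$. Its image in $W^F$ is trivial, so it lies in $A$. This proves the first assertion. The induced group is then a $p'$-group, so it acts faithfully on $\Omega_1(A)$. If it fixes a hyperplane pointwise, it embeds in $\FF_p^\times$.
\end{proof}

For odd $p$ and $\Phi$ exceptional or of type $D_4$, no root $\alpha$ vanishes on $B$. Indeed, the sum of the $\tau$-orbit of $\alpha^\vee$ pairs with $\alpha$ to give $2$.

\begin{thm}\label{odd}
If $p\ne r$ is odd, then $(G,T)$ is ample.
\end{thm}

\begin{proof}
By Theorem \ref{classical}, together with \cite[Theorem 4.10.2]{GLS} and the order formulas, the groups with non-abelian Sylow $p$-subgroups which remain are those in the five cases below.

\medskip
\textbf{Case 1: $T=PSL_n^\ve(q)$ and $p\mid(n,q-\ve)$.} Here $\tau=1$. Put $p^a=(q-\ve)_p$. Then $\hat A$ is $(\ZZ/p^a)^n$ modulo the constant vectors, and the coordinate sum of a vector determines its coset in $\Delta$. If $n=p^a=3$, the Sylow $p$-subgroups of $T$ are abelian, so we exclude this case.

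Let $w\in S_n$ have the cycle type given by the $p$-adic expansion of $n$. It has no fixed points. We define a vector $c$ cycle by cycle. On all cycles but one, put $(s,0,\dots,0)$ with $1\le s<p$, using different values of $s$ for cycles of equal length. On the last cycle put $(\sigma-g,g,0,\dots,0)$. Here $\sigma$ is chosen so that $c\in c_0B$, which is a condition on the coordinate sum modulo $p^a$ together with a congruence modulo $p^{a-1}$. The congruence is not needed: the image of $R$ in $\Sigma$ is cyclic, so in the proof of Lemma \ref{pair} we may take for $y$ any $c\in\hat A$ representing $a_2$. We therefore choose $\sigma$ only to give the required sum. We take $g\notin\{0,\sigma\}$, and $3g\ne0$ if $n=3$.

None of these cyclic words has a proper period, and no two are rotations of each other. So the $n$ coordinates define distinct characters $\chi_i$ of the submodule of $(\ZZ/p^a)^n$ generated by $c$. Let $D=D(w,c)$. For $\pi\in C_W(D)$ there is a character $\mu_\pi$ with $\chi_{\pi(i)}=\chi_i+\mu_\pi$ for all $i$. Hence $C_W(D)$ is a semiregular $p$-group, and $w$ normalizes it.

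Suppose that $C_W(D)\ne1$. Then it contains an element $\pi$ of order $p$ commuting with $w$. There are fewer than $p$ cycles of each length, so $\pi$ rotates each cycle non-trivially. Also $c-\pi(c)$ is constant. This is impossible on a cycle carrying $(s,0,\dots,0)$. So there is just one cycle, and $c-\pi(c)$ is non-zero with at most four non-zero entries. This forces $n=3$, and then constancy gives $3g=0$, a contradiction.

Thus $C_W(D)=1$ and $C_\bG(D)=\bS$. So $A$ is a normal Sylow $p$-subgroup of $C_H(D)$, and the group induced on it is a section of the abelian group $\Sigma$. Finally $1\ne c^{-1}w(c)\in D\cap T$. Theorem \ref{crit}(b) applies.

\medskip
\textbf{Case 2: $p=3$, and $T$ is exceptional other than ${}^2F_4(q)$, or $\Phi=D_4$ and $R$ involves triality.} By Lemmas \ref{pair} and \ref{sylow} and Theorem \ref{crit}(b), it is enough to choose $w$ and $c$ so that $D(w,c)$ contains a subgroup $D$ of index at most $3$ in $\Omega_1(A)$ which is centralized by no element of order $3$ in $W^F$.

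First let $\Phi=E_6$ and $\tau=1$. Take $w$ with characteristic polynomial $t^6+t^3+1$. Then $Y$ is free of rank one over $\ZZ[\zeta_9]$, so the $3$-torsion of $\bS$ is a uniserial module. Choose $c\in c_0B$ outside the maximal submodule of $B$. Then $D(w,c)\ge B$. The group $B$ is the faithful five-dimensional module of $W$ over $\FF_3$, while $|\Omega_1(A)|\le3^6$. Take $D=B$.

In the other cases $c_0=1$ and $\Omega_1(A)=B\cong Y_0^\tau/3Y_0^\tau$, on which $W^F$ acts faithfully. For $G_2(q)$ and ${}^3D_4(q)$ this space has dimension two. An element $w\in W^F$ of order three acts as a single Jordan block, so we can have $D=B$.

For the remaining types, $B$ carries a non-degenerate $W^F$-invariant quadratic form. No isometry of order three fixes a hyperplane pointwise. So any cyclic $\gen w$-submodule of codimension at most one will do. The following choices provide one.
\begin{itemize}
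\item For $F_4$, and for $E_6$ with $\tau\ne1$, we have $W^F=W(F_4)$ and $B=\FF_3^4$. Let $w$ permute three coordinates cyclically.
\item For $D_4$ with $\tau=1$, let $w$ be the triality involved in $a_1$. It permutes three of the four simple coroots.
\item For $E_7$, let $w\in W(E_6)$ be as above, and take the image of the coroot lattice of $E_6$.
\item For $E_8$, let $w$ be a Coxeter element of a subsystem $A_8$. The coroot lattice of $A_8$ is a cyclic module of index three in $Y$. Take its image.
\end{itemize}

\medskip
\textbf{Case 3: $p=3$ and $T={}^2F_4(q)$, $q\ge8$.} Here $\out(T)$ is cyclic, and $R=\gen\phi$ with $\phi$ a field automorphism. Every element of order three in $T$ has centralizer $SU_3(q)$; see \cite{Ma}. The subgroup ${}^2F_4(2)$, which $\phi$ centralizes, contains an extraspecial group $\gen{x',y}$ of order $27$ and exponent three. Put $x=\phi x'$. Then $D_1$ has order nine. Its centralizer in $T$ is the centralizer in $SU_3(q)$ of a non-central element of order three, which is a torus. Theorem \ref{crit}(b) applies.

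\medskip
\textbf{Case 4: $q\equiv\pm1\pmod p$, $\tau=1$, and either $p=5$ with $\Phi=E_6,E_7$, or $p=7$ with $\Phi=E_7,E_8$.} Now $R$ is cyclic and $B\cong Y/pY$. Every element of order $p$ in $W$ is conjugate to a Coxeter element $w$ of a parabolic subsystem $A_{p-1}$. The module $D=[B,w]$ is spanned by the coroots of this subsystem. It is cyclic, of dimension $p-1$. The fixed space of $w$ has dimension $\operatorname{rank}\Phi-(p-1)<p-1$. So no element of order $p$ centralizes $D$.

Let $x\in\cN$ be a $p$-element representing a generator of $R$ and acting on $B$ as $w$. Let $y\in B$ be such that $(w-1)y$ generates $D$. Then $D_2=D$, and we apply Lemma \ref{sylow} and Theorem \ref{crit}(c).

\medskip
\textbf{Case 5: $p=5$ and $T=E_8(q)$.} We use the classes of $W$ listed in \cite{Ca}. There is $g\in W$ whose characteristic polynomial is the twentieth cyclotomic polynomial. Put $\iota=g^5$ and $w=g^4$. If $q\equiv\pm1\pmod5$, use the torus $\bS$ above. Otherwise use a torus $\bS$ on which $F$ acts as $q\iota$. The elements of $W$ with square $-1$ form one class, so again $\aut(T)=T\cN$, now with $W^F=C_W(\iota)$. Define $A$ as before; Lemma \ref{sylow} remains valid.

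The group $Y/5Y$ of elements of order dividing $5$ in $\bS$ is the sum of two eigenspaces of $\iota$. On each of them $w$ acts as a Jordan block of size four. At least one of them, say $E$, lies in $A$. Put $D=[E,w]$, a cyclic module of dimension three.

Suppose that a root $\alpha$ vanishes on $D$. Then $\alpha-w^{-1}\alpha$ vanishes on $E$, so it lies in $(2\pm\iota)\ZZ\Phi$. With roots of squared length $2$, the non-zero vectors of this lattice have squared length at least $10$. But $\alpha-w^{-1}\alpha$ is non-zero of squared length at most $8$. So no root vanishes on $D$.

An element of order five in $W$ is a Coxeter element of type $A_4$ or $2A_4$. In the first case the roots of $A_4$ vanish on its fixed space in $Y/5Y$. In the second case that fixed space has dimension two. Hence no element of order five centralizes $D$. We finish as in Case 4, with $y\in E$.
\end{proof}

\subsection{The prime two}

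Now let $p=2$ and let $q$ be odd. The Ree groups ${}^2G_2(q)$ have abelian Sylow $2$-subgroups.

Let $T=G_2(q)$ or ${}^3D_4(q)$, so that $\out(T)$ is cyclic. Take $y\in SL_3(q)\le G_2(q)\le T$ with eigenvalues $\lambda,\lambda^q,\lambda^{-1-q}$, where $\lambda$ has order $(q^2-1)_2$. These eigenvalues are distinct and different from $1$, so $y$ is regular in $G_2$. It is also regular in $D_4$, whose roots restrict to roots of $G_2$. As $T$ is the group of fixed points of a simply connected group, $C_T(y)$ is a torus. Theorem \ref{crit}(b), with $D=\gen y$, shows that $(G,T)$ is ample.

From now on $T$ is none of these groups.

\begin{lem}\label{regular}
Suppose that no root vanishes on $D\le\hat A$. If some element of $K$ involves triality, suppose also that $D$ has rank at least three. Then $C_H(D)$ is $2$-nilpotent.
\end{lem}

\begin{proof}
We have $C_H(D)\le\cN$. Let $h\in C_H(D)$ have odd order. After replacing $h$ by $h^{2^j}$ for large $j$, we may assume that it acts on $Y$ as $r^i\theta$, where $\theta$ has odd order and $r^i$ acts trivially on $\hat A$. Then $\theta$ centralizes $D$.

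If $\theta\notin W$, then $\Phi=D_4$ and $h$ involves triality. In this case $\theta$ has order three, and its fixed space on $Y/2Y$ has dimension at most two. This contradicts the hypothesis, so $\theta\in W$. As $\theta$ has odd order, $D$ lies in the subtorus with cocharacter lattice $Y^\theta$. If $\theta\ne1$, then $Y^\theta$ lies in a reflecting hyperplane, and a root vanishes on $D$. Hence $\theta=1$.

So all elements of odd order in $C_H(D)$ act on $Y$ as scalars and centralize $\hat A$. The group $M$ which they generate is therefore abelian of odd order modulo $M\cap\bS^F$. Its Sylow $2$-subgroup lies in $\hat A$ and is central in $M$. Thus $M$ has a normal $2$-complement, and so does $C_H(D)$.
\end{proof}

\begin{thm}\label{two}
If $p=2\ne r$, then $(G,T)$ is ample.
\end{thm}

\begin{proof}
By Lemma \ref{pair} and Theorem \ref{crit}(a), it is enough to find an available $w$ and an element $c\in c_0B$ such that $D=D(w,c)$ satisfies the hypotheses of Lemma \ref{regular}. Let $\xi$ be a primitive fourth root of unity. In the classical types we use the usual coordinates $e_i$, represent $c$ by a diagonal matrix of the linear, symplectic or special orthogonal algebraic group, and write $c_i=e_i(c)$.

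\medskip
\textbf{Type $A_{n-1}$.} Put $i'=n+1-i$. Choose $w$ whose cycle lengths are the distinct powers of two in the binary expansion of $n$, in such a way that $w^{l/2}(i)=i'$ on each cycle of length $l>1$. Then $w\in W^F$. The element $(e_i-e_{i'})(\xi)\in B$ changes the sign of $c_i/c_{i'}$ and leaves the other coordinates alone. So we can arrange that $c_i\ne c_{i'}$ whenever $i\ne i'$.

Now the sequence $(c_{w^t(i)})_{t\in\ZZ}$ has least period equal to the length of the cycle of $i$. Hence these $n$ sequences are distinct, and no root vanishes on $D$.

\medskip
\textbf{Types $B_n$, $C_n$, $D_n$.} Put $n'=n$ in types $B$ and $C$, and $n'=n-1$ in type $D$. In type $D$ we choose the coordinates so that a diagram automorphism of order two occurring as $\tau$ or in $a_1$ is the sign change of $e_n$.

Partition $\{1,\dots,n'\}$ into blocks whose sizes are the distinct powers of two in the binary expansion of $n'$. Let $w$ act on each block as a negative cycle. That is, for a block of size $l$, it permutes the $2l$ vectors $\pm e_i$ cyclically, with $w^le_i=-e_i$. In type $D$ let $we_n=\pm e_n$, with the sign that makes $w$ available.

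The group $B$ contains $(e_i+e_j)(\xi)$ for distinct $i,j\le n'$. If there is a block $\{i\}$ of size one, use such an element, with $j$ in a larger block, to multiply $c_i$ by a fourth root of unity. In this way we arrange that $c_i\ne\pm1$ in types $B$ and $C$, and $c_i\ne c_n^{\pm1}$ in type $D$. Next, working inside each larger block, arrange that $c_j^2\ne1$ for some $j$ in that block.

For $\mu\in\{\pm e_1,\dots,\pm e_n\}$ consider the sequence $(\mu(w^tc))_{t\in\ZZ}$. If $\mu$ belongs to a block of size $l>1$, this sequence has least period $2l$. The remaining sequences have period at most two, and the condition on the block of size one separates them as far as needed. So the sequences of $\mu$ and $\nu\neq\mu$ differ, except possibly when $\nu=-\mu$ in type $D$. Hence no root vanishes on $D$.

Suppose that an element of $K$ involves triality. Then $T=D_4(q)$ and $\out(T)$ is the direct product of $S_4$ and the group of field automorphisms. Since $R$ centralizes $K$, it is a cyclic group of field automorphisms, and $c_0=1$. Take the blocks $\{1,2\}$ and $\{3\}$, and $c=(\xi,1,\xi,1)$. This satisfies the conditions above. Moreover $D$ contains the images of $(-1,1,1,1)$, $(1,-1,1,1)$ and $(1,1,-1,1)$, so it has rank at least three.

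\medskip
\textbf{Types $F_4$, $E_6$, $E_7$, $E_8$.} We choose a lattice $Y_1\le Y_0^\tau$ and an element $w\in W^F$ of order eight with $w^4=-1$ on $Y_1$. For $F_4$ and $E_8$ take $Y_1=Y_0$; such elements exist by \cite{Ca}. For $E_6$ let $Y_1$ be the coroot lattice of the subsystem $D_4$ fixed by the non-trivial diagram automorphism, and take $w$ in the subgroup $W(F_4)$ centralizing that automorphism. For $E_7$ use the same $Y_1$ and $w$ inside $E_6$.

If a root has non-zero restriction to $Y_1$, then this restriction is not divisible by two in the dual lattice $Y_1^*$. This is clear for $F_4$ and $E_8$. For $E_6$ and $E_7$, the restriction has squared length at most $2$, while the non-zero vectors of $2Y_1^*$ have squared length at least $4$.

Roots with zero restriction occur only in $E_7$, where they form three mutually orthogonal pairs $\pm\beta$. After multiplying $c_0$ by suitable elements $\beta^\vee(\xi)\in B$, we may assume that none of them vanishes on $c_0$.

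Now take $c=c_0\eta(\xi)$ with $\eta\in Y_1/4Y_1$ uniformly random. This does not change the values of the roots $\beta$. Let $\alpha$ be any other root. The ring $\ZZ[\zeta_8]$ acts on $Y_1^*$ through $w$. Its prime $\pi$ above two has residue field $\FF_2$ and satisfies $(\pi^4)=(2)$. Since $\alpha\notin\pi^4Y_1^*$, the $\gen w$-orbit of $\alpha$ generates a subgroup of order at least $2^5$ in $Y_1^*/\pi^8Y_1^*=Y_1^*/4Y_1^*$. So the whole orbit vanishes on $c$ with probability at most $1/32$. Each such orbit has eight elements, so there are at most $240/8=30$ of them. Hence for some $c$ no root vanishes on $D$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorems \ref{main} and \ref{lift}]
By the classification of finite simple groups, Theorems \ref{alt}, \ref{spor}, \ref{defining}, \ref{odd} and \ref{two} establish the hypothesis of Theorem \ref{reduce}. This proves Theorem \ref{lift}. Taking $N=G$ and $d=2$ gives Theorem \ref{main}.
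\end{proof}

\begin{proof}[Proof of Corollaries \ref{local} and \ref{affine}]
Let $x,y$ be a $p$-base of $G$ and put $Q=\gen{x,y}$. Let $P\ge Q$ be a $p$-subgroup, and let $g$ be a $p'$-element which normalizes $P$ and centralizes $Q$. Then $g$ lies in the normal $p$-complement $O_{p'}(C_G(Q))$. Hence
\[
[C_P(Q),g]\le P\cap O_{p'}(C_G(Q))=1 .
\]
By Thompson's $A\times B$ lemma, $g$ centralizes $P$. This proves Corollary \ref{local}.

For Corollary \ref{affine} take $G=V\rtimes L$ and $P=VQ$. Every $p'$-element of $C_G(Q)$ normalizes $P$, so it centralizes $V$ and is therefore trivial. Thus $C_G(Q)$ is a $p$-group.
\end{proof}

\end{document}
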